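\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\let \la=\lambda
\let \e=\varepsilon
\let \f=\varphi
\let \ga=\gamma
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Te}{\mathcal T}
\newcommand{\Ke}{\mathcal K}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title[The Helson-Szeg\H{o} theorem in higher dimensions]
{On the Helson-Szeg\H{o} theorem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every $A_1$ weight on $\R^n$ is comparable to a weight that dominates its own Riesz transforms pointwise, and every weight with the latter property belongs to $A_p$ with $p$ depending only on $n$. For $n\ge 2$, unlike for $n=1$, neither statement holds with $A_2$. As an application, the Fefferman-Stein inequality on a Banach function space is shown to be equivalent to a one-sided Coifman-Fefferman inequality.
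\end{abstract}

\maketitle

\section{Introduction}
H. Helson and G. Szeg\H{o} \cite{HS} described the weights $w$ on the circle for which the Hilbert transform $H$ is bounded on $L^2(w)$. By \cite{HMW}, these are the $A_2$ weights. M. Cotlar and C. Sadosky \cite{CS} gave this description a pointwise form: $w\in A_2$ if and only if $w$ is comparable to a weight $\f$ with $|H\f|\le K\f$.

We study the corresponding condition on $\R^n$,
\begin{equation}\label{dom}
|R\f|\le K\f\quad\text{a.e.},
\end{equation}
where $R=(R_1,\dots,R_n)$ is the vector of Riesz transforms. Let $\D$ be the class of non-zero weights satisfying (\ref{dom}) for some $K$. If $\f$ does not decay, $R\f$ is defined only up to a constant, and we allow any choice of it (see Section 2).

Such weights arise from the Rubio de Francia algorithm in every space on which $R$ is bounded. They are the main tool in D.~Rutsky's theorem \cite{R} that $R$ is bounded on a Banach function space (BFS) $X$ if and only if the Hardy-Littlewood maximal operator $M$ is bounded on $X$ and on the associate space $X'$. Through this theorem they enter A.~Lerner's work \cite{L} on the Coifman-Fefferman and Fefferman-Stein inequalities.

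For $n\ge 2$, little has been known about $\D$ itself. I. Vasilyev \cite{V} proved that (\ref{dom}) implies $\log\f\in BMO$, and Rutsky \cite{R} that it implies $\f\in A_\infty$. This places $\f$ in $A_p$ for some $p$ depending on $K$, while $p=2$ suffices for all $K$ in one dimension; see \cite[Remark 5.2]{L}. In the converse direction, the algorithm yields a majorant of a given $w$ but not a comparable weight, because $R$ is unbounded on the space with norm $\|f/w\|_{L^\infty}$. On the circle one uses outer functions instead (see also the recent direct proof in \cite{GPP}). The $n$-dimensional version of the Helson-Szeg\H{o} theorem due to J. Garnett and P. Jones \cite{GJ} concerns representations of $\log w$, and does not address (\ref{dom}).

We prove that both halves of the Helson-Szeg\H{o}-Cotlar-Sadosky theorem have a counterpart in every dimension.

\begin{theorem}\label{mr} Let $n\ge 1$.
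\begin{enumerate}
\item For every $w\in A_1(\R^n)$ there is a weight $\f$ such that
$$w\le \f\le Cw\quad\text{and}\quad |R\f|\le C\f\quad\text{a.e.},$$
where $C$ depends only on $n$ and $[w]_{A_1}$.
\item There is $p<\infty$, depending only on $n$, such that every $\f\in\D$ belongs to $A_p$, with $[\f]_{A_p}\le C_n(1+K)$.
\end{enumerate}
\end{theorem}

Part (i) is a substitute for outer functions. It provides a harmonic function in $\R^{n+1}_+$ whose gradient lies in a fixed cone and has a prescribed size on the boundary.

The two classes in Theorem \ref{mr} cannot be brought together when $n\ge 2$. Set
$$W_n=\int_0^{\pi/2}\cos^n\theta\,d\theta,\qquad q_n=\frac{\pi}{2W_n}.$$
Then $q_n$ increases with $n$, $q_2=2$, and $q_n>\sqrt{\pi n/2}$, because $W_n^2<W_nW_{n-1}=\pi/2n$.

\begin{theorem}\label{ex} Let $n\ge 2$.
\begin{enumerate}
\item If $p>1$ and $0<\e<\min(1,p-1)$, then the $A_p$ weight $|x_2\sin x_1|^{\e}$ is not comparable to any weight in $\D$.
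\item There exist $\f\in\D\cap L^2\cap L^\infty$ and $p>q_n$ such that $\f\notin A_p$. In particular, $\f\notin A_2$.
\end{enumerate}
\end{theorem}

Thus the Cotlar-Sadosky theorem fails in both directions, $A_1$ is the only Muckenhoupt class for which Theorem \ref{mr}(i) holds, and the exponent in Theorem \ref{mr}(ii) must grow at least like $\sqrt n$.

Each half of Theorem \ref{mr} follows from a statement of independent interest. For a vector field $h$ write $Th=\sum_jR_jh_j$, and let $g_\pm=\max(\pm g,0)$. Although $T$ is unbounded on $L^1(w)$, we show in Theorem \ref{os} that
\begin{equation}\label{onesided}
\int_{\R^n}|Th|\,w\le C\int_{\R^n}\big(|h|+(Th)_-\big)w\qquad(w\in A_1).
\end{equation}
Part (i) is dual to this estimate. Part (ii) is a case of Theorem~\ref{neg}, by which the boundary gradient of a harmonic function defined by a \emph{positive} measure has a locally integrable negative power. In particular, the Riesz transform of a non-zero positive singular measure cannot be constant on a set of positive Lebesgue measure. Without a sign condition, a harmonic gradient may vanish on such a set, by the examples of T. Wolff \cite{W} and J. Bourgain and T. Wolff \cite{BW}.

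Our application concerns the Fefferman-Stein inequality
\begin{equation}\label{FS}
\|Mf\|_X\le C\|f^{\#}\|_X,
\end{equation}
where $f^{\#}$ is the sharp maximal function and $f$ has level sets of finite measure. Lerner \cite{L} proved that (\ref{FS}) is equivalent to the Coifman-Fefferman inequality for the maximal Riesz transforms, provided that $\|MMf\|_X\le C\|Mf\|_X$. For $X=L^p(w)$, A. Lerner and S. Ombrosi \cite{LO} have since shown that both inequalities are characterized by the $C_p$ condition. We obtain an equivalence for general $X$ with no assumption on $MM$. Let $\Te$ denote the space of $h\in C_c^\infty(\R^n;\R^n)$ with $\int h=0$.

\begin{theorem}\label{bfs}
Let $X$ be a BFS containing $(1+|x|)^{-n}$. Then (\ref{FS}) holds if and only if
\begin{equation}\label{CF}
\|M(Th)\|_X\le C\big(\|Mh\|_X+\|M((Th)_-)\|_X\big)\qquad(h\in\Te).
\end{equation}
\end{theorem}

This contains the harder implication of \cite[Theorem 1.1]{L}, since under its hypotheses $\|M(R_jf)\|_X\le C\|Mf\|_X$ by \cite[Lemma 3.2]{L}.

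Two questions are left open. We do not determine the least exponent in Theorem \ref{mr}(ii), and the value given by our proof is far larger than $\sqrt n$. Nor do we describe all weights comparable to a member of $\D$. The proof of Theorem \ref{ex}(i) shows that such a description must take into account the geometry of the set where the weight is small.

Section 2 fixes notation and definitions. Inequality (\ref{onesided}) is established in Section 3. Sections 4, 5 and 6 contain the proofs of Theorems \ref{mr}, \ref{ex} and \ref{bfs}, respectively.

\section{Riesz transforms of weights and measures}
For a cube $Q$ we denote by $x_Q$ its center, by $\ell_Q$ its side length, by $aQ$ its concentric dilate, and by $f_Q$ the average of $f$ over $Q$. As usual,
$$[w]_{A_1}=\|Mw/w\|_{L^\infty},\qquad [w]_{A_p}=\sup_Q w_Q\big((w^{-1/(p-1)})_Q\big)^{p-1}.$$
Standard facts on singular integrals and weights are taken from \cite{GR,S}.

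We identify $y\in\R^n$ with $(y,0)\in\R^{n+1}$ and set $\Ke(z)=c_nz/|z|^{n+1}$ for $z=(x,t)\in\R^{n+1}$. The last component of $\Ke$ is the Poisson kernel $P_t(x)$. The first $n$ components form the kernel of $f\mapsto P_t*Rf$, and for $t=0$ they form the kernel of $R$. Let $\Lambda=(-\Delta)^{1/2}$, so that
$$\Lambda f(x)=\text{p.v.}\int\big(f(x)-f(y)\big)k(x-y)\,dy,\qquad k(y)=c_n|y|^{-n-1}.$$
We have
$$\partial_tP_t=-\Lambda P_t,\qquad R\Lambda f=-\nabla f,\qquad T\nabla f=\Lambda f.$$
Splitting the integral at $|x-y|=1$ shows that
\begin{equation}\label{dec}
|\Lambda f(x)|\le C(1+|x|)^{-n-1}\max_{|\alpha|\le 2}\big\|(1+|y|)^{n+1}\partial^\alpha f\big\|_{L^\infty}.
\end{equation}

A positive measure $\mu$, or a weight, is called \emph{admissible} if $\int(1+|y|)^{-n-1}d\mu<\infty$. Every $A_1$ weight is admissible. Given such a $\mu$ and $c\in\R^n$, put
\begin{equation}\label{field}
F(z)=c+\int\big(\Ke(z-y)+\Ke(y)\chi_{\{|y|>1\}}\big)d\mu(y)\qquad(t>0).
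\end{equation}
This is the gradient of a harmonic function, and its last component is $P_t*\mu$. For almost every $x$, $F(x,t)$ tends to a limit $F(x)=(R\mu(x),\mu_a(x))$ as $t\to0$. Here $\mu_a$ is the density of the absolutely continuous part of $\mu$, and $R\mu$ is the principal value of (\ref{field}) at $t=0$. Thus $R\mu$ is defined up to the constant $c$.

\begin{definition}\label{defD}
The class $\D$ consists of the non-zero admissible weights $\f$ such that (\ref{dom}) holds for some $K$ and some choice of $c$.
\end{definition}

Suppose that $\int\f(y)(1+|y|)^{-n}dy<\infty$. Then the classical $R\f$ corresponds to one choice of $c$, and only this choice can satisfy (\ref{dom}). Indeed, both $\f$ and the classical $R\f$ tend to zero in normalized measure on $B(0,r)$ as $r\to\infty$.

If $h\in\Te$, then $Th$ is smooth, is $O(|x|^{-n-1})$, and has integral zero. As a distribution modulo constants, $R\mu$ is determined by
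\begin{equation}\label{weak}
\langle R\mu,h\rangle=-\int Th\,d\mu\qquad(h\in\Te).
\end{equation}
If this distribution is a locally integrable function, for example if $\mu=\f\in L^2_{\rm loc}$, then mollification shows that it coincides a.e. with the principal value.

\section{A one-sided weighted inequality}
\begin{theorem}\label{os}
Let $w\in A_1$. Then (\ref{onesided}) holds for all $h\in\Te$, with $C$ depending only on $n$ and $[w]_{A_1}$.
\end{theorem}

For a field $h\in L^1\cap L^2$ and a cube $Q$, define
$$S_h(Q)=|Q|\sup_{2Q}|T(h\chi_{\R^n\setminus 3Q})|+\int_Q|Th|.$$
The first term is modelled on the grand maximal truncated operator of \cite{L4}. Note that $S_h(Q)$ is subadditive in $h$. Let $T^\star h=\sum_jR_j^\star h_j$, where $R_j^\star$ is the maximal truncation of $R_j$. The size and smoothness of the kernel give, as in \cite{L4},
\begin{equation}\label{gm}
S_h(Q)\le C\int_Q(T^\star h+Mh).
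\end{equation}

We say that a family $\mathcal F$ of cubes is \emph{of Whitney type} if the cubes are disjoint and $\sum_{Q\in\mathcal F}\chi_{3Q}\le N_n$. Here $N_n$ is the overlap constant of the Whitney decompositions used below. In the next three lemmas, constants depend only on $n$.

The first lemma is the key step. Estimating the kernel in absolute value would lead to a Marcinkiewicz integral, which is unbounded. We use instead the loss of $L^1$ norm along the Poisson semigroup.

\begin{lemma}\label{key}
Let $h\in L^1\cap L^2$ and $Th\in L^1$. If $\mathcal F$ is of Whitney type, then
$$\sum_{Q\in\mathcal F}S_h(Q)\le C\big(\|h\|_{L^1}+\|Th\|_{L^1}\big).$$
\end{lemma}

\begin{proof}
Put $g=Th$, $g_t=P_t*g$, and
$$D(x,t)=\min_{\pm}\int (g_t)_\pm(y)\,k(x-y)\,dy.$$
For $s>0$,
$$\|g_t\|_{L^1}-\|g_{t+s}\|_{L^1}=\int\big(P_s*|g_t|-|P_s*g_t|\big)=2\int\min_\pm P_s*(g_t)_\pm.$$
The integral of the left-hand side over $t>0$ is at most $s\|g\|_{L^1}$. Since $P_s/s\uparrow k$ as $s\downarrow0$, we obtain
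$$2\int_0^\infty\!\!\int_{\R^n}D(x,t)\,dx\,dt\le\|g\|_{L^1}.$$
It therefore suffices to prove that for every cube $Q$,
\begin{equation}\label{loc}
S_h(Q)\le CE,\qquad E=\int_{3Q}(|g|+|h|)+\int_0^{\ell_Q}\!\!\int_QD(x,t)\,dx\,dt.
\end{equation}
By translation and dilation, we may take $Q$ to be the unit cube centered at the origin.

Fix a non-zero $\phi\in C_c^\infty(Q)$ with $\phi\ge0$. Outside $Q$ we have $-\Lambda\phi=k*\phi$. Choose $\psi\in C_c^\infty(3Q)$, $\psi\ge0$, equal to a large constant on $2Q$. Then
$$\rho=\psi-\Lambda\phi\quad\text{is comparable to}\quad(1+|x|)^{-n-1}.$$
Since $\Lambda\rho=\Lambda\psi+\Delta\phi$, (\ref{dec}) gives $|\Lambda\rho|\le C\rho$. Let
$$m(t)=\int g_t\rho,\qquad a(t)=\int|g_t|\rho.$$
From $\int g\Lambda\phi=\int h\cdot\nabla\phi$ we get $|m(0)|\le CE$. Also,
$$|m'(t)|=\Big|\int g_t\Lambda\rho\Big|\le Ca(t).$$
Finally, $\rho(y)\le Ck(x-y)$ for all $x\in Q$ and $y\in\R^n$, and so
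$$a(t)=|m(t)|+2\min_\pm\int(g_t)_\pm\rho\le|m(t)|+C\int_QD(x,t)\,dx.$$
Gronwall's inequality now yields $|m(t)|\le CE$ on $[0,1]$. Hence
\begin{equation}\label{box}
\int_0^1\!\!\int_{3Q}|g_t|\,dx\,dt\le C\int_0^1a(t)\,dt\le CE.
\end{equation}

Consider the function
$$G(x,t)=c_n\int_{\R^n\setminus3Q}\frac{(x-y)\cdot h(y)}{(|x-y|^2+t^2)^{(n+1)/2}}\,dy.$$
It is even in $t$, it is harmonic in the interior of $3Q\times\R$, and $G(\cdot,0)=T(h\chi_{\R^n\setminus3Q})$ on $2Q$. For $t>0$,
$$|G(x,t)-g_t(x)|\le c_n\int_{3Q}|(x-y,t)|^{-n}|h(y)|\,dy,$$
and the kernel here is locally integrable in $\R^{n+1}$. By the mean value property and (\ref{box}),
$$\sup_{2Q}|G(\cdot,0)|\le C\int_0^1\!\!\int_{3Q}|G|\,dx\,dt\le CE.$$
This proves (\ref{loc}).
\end{proof}

A lower bound on $Th$ makes the bad part of the Calder\'on-Zygmund decomposition integrable. A related argument was used by Bourgain \cite{B} in interpolation theory.

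\begin{lemma}\label{cz}
Let $h\in L^1\cap L^2$ and $A>0$, and suppose that $\|h\|_{L^1}+\|(Th+A)_-\|_{L^1}\le\kappa$. Then $h=h'+h''$ with $h',h''\in L^1\cap L^2$ and
$$\|h'\|_{L^2}^2\le CA\kappa,\qquad \|h''\|_{L^1}+\|Th''\|_{L^1}\le C\kappa.$$
\end{lemma}

\begin{proof}
Let $h'$ and $h''$ be the good and bad parts of $h$ at height $A$. The bounds for $\|h'\|_{L^2}$ and $\|h''\|_{L^1}$ are standard. Moreover, $\int h''=0$, and there is a set $U$ with $|U|\le C\kappa/A$ and $\int_{\R^n\setminus U}|Th''|\le C\kappa$.

Since $Th''\in L^2$, it follows that $Th''\in L^1$. Its Fourier transform tends to zero at the origin, so $\int Th''=0$. Next,
$$(Th'')_-\le(Th+A)_-+A+|Th'|,$$
whence
$$\int_U(Th'')_-\le\kappa+A|U|+|U|^{1/2}\|Th'\|_{L^2}\le C\kappa.$$
Therefore $\|Th''\|_{L^1}=2\|(Th'')_-\|_{L^1}\le C\kappa$.
\end{proof}

\begin{lemma}\label{two}
Let $h\in L^1\cap L^2$. Let $\mathcal F$ be a family of Whitney type consisting of subcubes of $Q_0$, with $\sum_{Q\in\mathcal F}|Q|\le\eta|Q_0|$, where $\eta\le4^{-n}$. Then
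$$\sum_{Q\in\mathcal F}S_h(Q)\le C\int_{3Q_0}\big(|h|+(Th)_-\big)+C\eta S_h(Q_0).$$
\end{lemma}

\begin{proof}
We may assume that $|Q_0|=1$. Set
$$\kappa=\int_{3Q_0}\big(|h|+(Th)_-\big),\qquad A=\kappa+S_h(Q_0).$$
If $A=0$, the left-hand side vanishes, so assume $A>0$. Fix smooth functions $\psi$ and $\zeta$ such that $\chi_{\frac32Q_0}\le\psi\le\chi_{2Q_0}$, $\zeta\ge0$ is supported in $3Q_0\setminus2Q_0$, and $\int\zeta=1$. Put
$$h_0=\psi h-\zeta\int\psi h,\qquad h_1=h-h_0.$$

We claim that
$$Th_0=\psi\,T(h\chi_{3Q_0})+e,\qquad\|e\|_{L^1}\le C\kappa.$$
On $4Q_0$ this holds because $R\zeta$ is bounded and the commutator of $T$ with $\psi$ has a kernel bounded by $C|x-y|^{1-n}$. Outside $4Q_0$ it holds because $h_0$ is supported in $3Q_0$ and has mean zero. Further,
$$\psi\,T(h\chi_{3Q_0})=\psi\,Th-\psi\,T(h\chi_{\R^n\setminus3Q_0})\ge-\psi\,(Th)_--A.$$
Hence $\|h_0\|_{L^1}+\|(Th_0+A)_-\|_{L^1}\le C\kappa$. Write $h_0=h'+h''$ according to Lemma \ref{cz}. By Lemma \ref{key},
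$$\sum_{Q\in\mathcal F}S_{h''}(Q)\le C\kappa.$$
By (\ref{gm}) and the $L^2$ boundedness of $T^\star$ and $M$,
$$\sum_{Q\in\mathcal F}S_{h'}(Q)\le C\eta^{1/2}(A\kappa)^{1/2}\le C(\kappa+\eta A).$$

The field $h_1$ vanishes on $\frac32Q_0$, equals $h$ outside $3Q_0$, and satisfies $\int_{3Q_0}|h_1|\le C\kappa$. So $|Th_1|\le CA$ on $\frac54Q_0$. Each $Q\in\mathcal F$ has $\ell_Q\le1/4$, and thus $3Q\subset\frac32Q_0$ and $2Q\subset\frac54Q_0$. It follows that
$$\sum_{Q\in\mathcal F}S_{h_1}(Q)\le C\eta A.$$
Adding the three estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{os}]
Replacing $w$ by $w+\e$ and letting $\e\to0$, we may assume that $\inf w>0$. The reverse H\"older inequality provides $r>1$ with $(w^r)_Q\le C(w_Q)^r$ for all $Q$. Let $\la\ge2$ be a large number, to be chosen, and set
$$\Omega_j=\{Mw>\la^j\}.$$
After multiplying $w$ by a constant, $\Omega_0=\R^n$ and $\Omega_1\ne\R^n$.

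For $j\ge1$, let $\mathcal W_j$ be the family of maximal dyadic cubes $Q$ with $9Q\subset\Omega_j$. This family partitions $\Omega_j$ and is of Whitney type. Every cube of $\mathcal W_{j+1}$ lies in a cube of $\mathcal W_j$. If $Q_0\in\mathcal W_j$, then a fixed dilate of $Q_0$ meets $\R^n\setminus\Omega_j$, so $w_{Q_0}\le C\la^j$. Since $w\ge\la^{j+1}/[w]_{A_1}$ a.e. on $\Omega_{j+1}$,
\begin{equation}\label{thin}
|Q_0\cap\Omega_{j+1}|\le C\la^{-(j+1)r}\int_{Q_0}w^r\le C\la^{-r}|Q_0|.
\end{equation}

Denote
$$s_j=\sum_{Q\in\mathcal W_j}S_h(Q),\qquad\kappa_j=\int_{\Omega_j}\big(|h|+(Th)_-\big).$$
Since $\int Th=0$, we have $\|Th\|_{L^1}\le2\kappa_0$, and Lemma \ref{key} gives $s_1\le C\kappa_0$. For large $\la$, (\ref{thin}) allows us to apply Lemma \ref{two} in each $Q_0\in\mathcal W_j$. Summing over $Q_0$, we get
$$s_{j+1}\le C\kappa_j+C\la^{-r}s_j\qquad(j\ge1),$$
with $C$ independent of $\la$. Fix $\la$ so that also $C\la^{1-r}\le1/2$. Then $\la^{j+1}s_{j+1}\le C\la^{j+1}\kappa_j+\frac12\la^js_j$, and iteration yields
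$$\sum_{j\ge1}\la^js_j\le C\sum_{j\ge0}\la^j\kappa_j\le C\int\big(|h|+(Th)_-\big)Mw.$$
It remains to note that $Mw\le[w]_{A_1}w$ and
$$\int|Th|\,w\le\sum_{j\ge0}\la^{j+1}\int_{\Omega_j}|Th|\le2\la\kappa_0+\sum_{j\ge1}\la^{j+1}s_j.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{mr}}
\begin{proof}[Proof of Theorem \ref{mr}(i)]
Let $C_0\ge1$ be the constant in Theorem \ref{os}. On pairs $(g,h)$ of a function and a vector field in $L^1(w)$, consider the sublinear functional
$$\Phi(g,h)=\int\big(C_0g_+-g_-+C_0|h|\big)w.$$
Theorem \ref{os}, applied to $-h$, shows that $\Phi\ge0$ on the subspace $\{(Th,h):h\in\Te\}$. By the Hahn-Banach theorem, there is a linear functional that vanishes on this subspace and is majorized by $\Phi$. It has the form $\int g\f+\int h\cdot v$, and the majorization means that
$$w\le\f\le C_0w,\qquad|v|\le C_0w.$$
The vanishing says that $\int v\cdot h=-\int\f\,Th$ for $h\in\Te$. By (\ref{weak}), $v=R\f$ for a suitable choice of the constant.
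\end{proof}

Part (ii) is a special case of the next result.

\begin{theorem}\label{neg}
There exist $\ga,C>0$, depending only on $n$, with the following property. For every admissible measure $\mu$, every choice of the constant in $R\mu$, and every cube $Q$ with $\mu(Q)>0$,
$$\frac1{|Q|}\int_Q\big(\mu_a+|R\mu|\big)^{-\ga}dx\le C\Big(\frac{\mu(Q)}{|Q|}\Big)^{-\ga}.$$
\end{theorem}

\begin{proof}
Let $F$ be as in (\ref{field}), let $u=P_t*\mu$, and put $z_Q=(x_Q,\ell_Q)$. Since $\mu(Q)/|Q|\le Cu(z_Q)\le C|F(z_Q)|$, it is enough to show that
\begin{equation}\label{goal}
(|F|^{-\ga})_Q\le C|F(z_Q)|^{-\ga}.
\end{equation}
By Fatou's lemma, we may first restrict $\mu$ to a large ball, and then replace $F(x,t)$ by $F(x,t+\e)$. So we assume that $\mu=\f\,dx$ with $0<\f\in L^1\cap L^\infty$, and that $F$ is bounded and continuous on the closed half-space. All constants below depend only on $n$.

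As $|\nabla\Ke(z-y)|\le CP_t(x-y)/t$, we have
\begin{equation}\label{lip}
t|\nabla F|\le Cu\le C|F|.
\end{equation}
Hence the values of $|F|$ at two points within a bounded hyperbolic distance are comparable. Since $u(x,t)/t$ decreases in $t$, integration of (\ref{lip}) also gives
\begin{equation}\label{grow}
|F(x,2^jt)|\le C2^j|F(x,t)|\qquad(j\ge0).
\end{equation}

Splitting $\f$ into its parts on and off $2Q$, we find that
$$|F(x)-F(z_Q)|\le\f(x)+|R(\f\chi_{2Q})(x)|+Cu(z_Q)\quad\text{a.e. on }Q.$$
Therefore, by the weak type $(1,1)$ of $R$,
\begin{equation}\label{up}
|\{x\in Q:|F(x)|>\la|F(z_Q)|\}|\le C|Q|/\la\qquad(\la>0).
\end{equation}
Let $q=n/(n+1)$, and fix $s\in(q,1)$. By (\ref{up}), $(|F|^s)_Q\le C|F(z_Q)|^s$. Applying this to the cubes of side $2^jt$ centered at $x$, and using (\ref{grow}), we obtain
\begin{equation}\label{ps}
P_t*|F|^s(x)\le C\sum_{j\ge0}2^{-j}|F(x,2^jt)|^s\le C|F(x,t)|^s.
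\end{equation}

On the other hand, $|F|^q$ is subharmonic by the Stein-Weiss lemma \cite[Ch. VII, \S3]{S}, because $q\ge(n-1)/n$. This is the fact behind the results of \cite{R,V} as well. It gives
$$|F(x,t)|^q\le P_t*|F|^q(x).$$
Together with (\ref{ps}) and H\"older's inequality, this shows that the set
$$\{y\in\R^n:|F(y)|^q>|F(z)|^q/2\}$$
has harmonic measure at least $\eta=\eta(n)>0$ with respect to $z=(x,t)$. Take $z=(x_Q,\delta\ell_Q)$, with $\delta=\delta(n)$ so small that $\R^n\setminus Q$ has harmonic measure at most $\eta/2$. The Poisson kernel at $z$ is bounded by $C/|Q|$, and $|F(z)|$ is comparable to $|F(z_Q)|$. Hence there is $\beta=\beta(n)\in(0,1)$ such that
\begin{equation}\label{low}
E_Q=\{x\in Q:|F(x)|>\beta|F(z_Q)|\}\quad\text{satisfies}\quad|E_Q|\ge\beta|Q|.
\end{equation}

We finish with an iteration of John-Str\"omberg type. Let $Q_j$ be the maximal dyadic subcubes of $Q$ with $|F(z_{Q_j})|<\e|F(z_Q)|$. By (\ref{up}), $|E_Q\cap Q_j|\le C\e|Q_j|/\beta$. Choose $\e=\e(n)<1$ so that the right-hand side is at most $\beta|Q_j|/2$. Then (\ref{low}) implies
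$$\sum_j|Q_j|\le(1-\beta/2)|Q|.$$
By continuity, $|F|\ge\e|F(z_Q)|$ on $Q\setminus\bigcup_jQ_j$. By maximality and (\ref{lip}), $|F(z_{Q_j})|\ge\e'|F(z_Q)|$ with $0<\e'=\e'(n)\le\e$. Repeating the construction in each $Q_j$, we get
$$|\{x\in Q:|F(x)|<(\e')^m|F(z_Q)|\}|\le(1-\beta/2)^m|Q|\qquad(m\ge1).$$
This proves (\ref{goal}) for any $\ga>0$ with $(\e')^{\ga}>1-\beta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr}(ii)]
If $\f\in\D$, then $\f+|R\f|\le(1+K)\f$. Theorem \ref{neg} gives $\f_Q\big((\f^{-\ga})_Q\big)^{1/\ga}\le C(1+K)$ for all cubes $Q$. This is the assertion with $p=1+1/\ga$.
\end{proof}

\section{Proof of Theorem \ref{ex}}
The obstruction in part (i) is a connected zero set. A similar one occurs in the theory of strong $A_\infty$ weights of G. David and S. Semmes \cite{DS}.

\begin{proof}[Proof of Theorem \ref{ex}(i)]
The weight $w=|x_2\sin x_1|^\e$ belongs to $A_p$, being a product of $A_p(\R)$ weights in different variables. It is admissible because $\e<1$.

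Suppose that $\f\in\D$ is comparable to $w$. Since $\f$ is locally bounded, $R\f$ agrees with the distribution (\ref{weak}), which is curl free. So $R\f=\nabla f$, where $f$ is locally Lipschitz and $|\nabla f|\le Cw$ a.e. As $w$ is continuous,
$$|f(x)-f(y)|\le C\int_{[x,y]}w\,ds\qquad(x,y\in\R^n).$$
The set $\{x_2=0\}\cup\{x_1\in\pi\mathbb Z\}$, on which $w$ vanishes, is polygonally connected. Hence $f$ is constant on it, and we may take the constant to be zero. Moving in the $x_1$ direction, we get $|f(x)|\le C|x_2|^\e$.

Apply (\ref{weak}) to $h=\nabla(\zeta(\cdot/j)P_t)$, where $\zeta\in C_c^\infty$ equals $1$ near the origin, and let $j\to\infty$. By (\ref{dec}) and dominated convergence, $\int\f\,\Lambda P_t=\int f\Delta P_t$. Therefore
$$\Big|\frac d{dt}\int\f P_t\Big|\le Ct^{-2}\int|x|^\e P_t(x)\,dx=Ct^{\e-2},$$
so $\int\f P_t$ stays bounded as $t\to\infty$. But $\int wP_t\ge ct^\e$ for $t\ge1$, a contradiction.
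\end{proof}

For part (ii) we iterate a correction at finer and finer scales, as in \cite{W}. Our correction preserves positivity, and it lowers $\f$ on most of the space without changing $R\f$ there.

\begin{lemma}\label{block}
Let $n\ge2$. There exist $0<\ga<1/(q_n-1)$, a smooth periodic function $b$, and an open set $O$ with the same periods, such that
\begin{enumerate}
\item $\sigma=1+\Lambda b$ is strictly positive;
\item $b=0$ and $\sigma\le1$ on $O$;
\item $\chi_O$ has mean less than $1$, and $\chi_O\sigma^{-\ga}$ has mean greater than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use M. Riesz's formula for the balayage of a point mass onto the exterior of a ball \cite[Ch. I, \S6, and Ch. IV, \S5]{La}. It provides an integrable function $G_r(x)=r^{1-n}G_1(x/r)\ge0$, vanishing for $|x|>r$, such that
$$\Lambda G_r=\delta_0-\Pi_r,\qquad\Pi_r(x)=\frac{a_nr}{|x|^n(|x|^2-r^2)^{1/2}}\chi_{\{|x|>r\}},$$
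where $a_n>0$. Let $B$ be the closed unit ball, and set
$$b_0=\frac1{a_nW_n}\int_0^1G_r\,r^{n-1}dr.$$
Then $b_0\ge0$ is supported in $B$. Since
$$\int_0^1\Pi_r(x)r^{n-1}dr=a_n\int_0^{\min(1,1/|x|)}\frac{y^n\,dy}{(1-y^2)^{1/2}},$$
we have $1+\Lambda b_0=m\delta_0+\omega$. Here $m>0$, $\omega=0$ on $B$, and
$$\omega(x)=\frac1{W_n}\int_0^{\arccos(1/|x|)}\cos^n\theta\,d\theta\qquad(|x|>1).$$
By Fubini's theorem,
$$\int_{\R^n\setminus B}(1-\omega)=\frac{|B|}{W_n}\int_0^{\pi/2}(\cos^{-n}\theta-1)\cos^n\theta\,d\theta=(q_n-1)|B|.$$
As $\omega^{-\ga}-1>\ga(1-\omega)$ outside $B$, it follows that
\begin{equation}\label{gain}
\int_{\R^n\setminus B}(\omega^{-\ga}-1)>|B|
\end{equation}
for $\ga=1/(q_n-1)$. By monotone convergence, (\ref{gain}) holds for some smaller $\ga>0$, which we fix.

Let $\zeta_\delta\ge0$ be a smooth mollifier supported in $\delta B$, and put $b_1=(1-\delta)b_0*\zeta_\delta$. This function is supported in $B'=(1+\delta)B$. We have $1+\Lambda b_1\ge\delta$ everywhere, and $\Lambda b_1\le0$ outside $B'$. By (\ref{gain}) and Fatou's lemma, we can fix $\delta$ so small that
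\begin{equation}\label{gain1}
\int_{\R^n\setminus B'}\big((1+\Lambda b_1)^{-\ga}-1\big)>|B'|.
\end{equation}

Now set
$$b=\sum_{\nu\in L\mathbb Z^n}b_1(\cdot-\nu),\qquad O=\R^n\setminus(B'+L\mathbb Z^n).$$
For large $L$, (\ref{dec}) gives $\sigma\ge\delta/2$. On $O$ we have $b=0$ and $\sigma\le1+\Lambda b_1\le1$. Finally, let $I=[-L/2,L/2]^n$. Then
$$\int_{I\cap O}\sigma^{-\ga}\ge|I|-|B'|+\int_{I\setminus B'}\big((1+\Lambda b_1)^{-\ga}-1\big),$$
and by (\ref{gain1}) this exceeds $|I|$ for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}(ii)]
Let $\psi=(1+|x|^2)^{-n/3}\in L^2$. Splitting the singular integral into the regions $|y|<|x|/2$, $|y-x|<(1+|x|)/2$ and the rest gives $|R\psi|\le C\psi$. Write $R\psi=\nabla I$ with $I$ smooth, even, and $I(0)=0$. Let $f_r=\zeta(\cdot/r)I$, where $\zeta\in C_c^\infty$ equals $1$ near the origin. The functions $r^{-2}f_r(r\,\cdot)$, $0<r<1$, are bounded in $C_c^\infty$. Hence $|\Lambda f_r|+|\nabla f_r|\le Cr\psi$ by (\ref{dec}). For small $r$, the weight $\f_0=\psi+\Lambda f_r$ is comparable to $\psi$, and $R\f_0=\nabla(I-f_r)$. So $|R\f_0|\le K_0\f_0$, and $R\f_0=0$ on an open ball $O_0$.

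Take $\ga,b,O,\sigma$ from Lemma \ref{block}. Choose $\theta>1$ such that the mean of $\chi_O$ is less than $1/\theta$ and the mean of $\chi_O\sigma^{-\ga}$ is greater than $\theta$. Choose $K>K_0$ with $|\nabla b|\le\frac K2\inf\sigma$. We construct smooth weights $\f_j$, each comparable to $\psi$, and decreasing open sets $O_j$, with the following properties.
\begin{itemize}
\item[(a)] $|R\f_j|\le K_j\f_j$ with $K_j<K$, and $R\f_j=0$ on $O_j$.
\item[(b)] $|O_{j+1}|\le|O_j|/\theta$ and $\int_{O_{j+1}}\f_{j+1}^{-\ga}\ge\theta\int_{O_j}\f_j^{-\ga}$.
\item[(c)] $|\f_{j+1}-\f_j|\le2^{-j-1}\f_j$ outside $O_j$; $\f_{j+1}\le(1+2^{-j-1})\f_j$ on $O_{j+1}$; and $\f_{j+1}\le(1+\sup\sigma)\f_j$ everywhere.
\end{itemize}

Suppose that $\f_j$ and $O_j$ are given. Take an open set $V$ whose closure lies in $O_j$, and $\xi\in C_c^\infty(O_j)$ with $\chi_V\le\xi\le1$. Set $a=\xi\f_j$ and
$$f(x)=N^{-1}a(x)b(Nx),\qquad\f_{j+1}=\f_j+\Lambda f,$$
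$$O_{j+1}=\{x\in V:Nx\in O\}.$$
For $\tau\in\R^n$, the inequality $\big||\tau+\tau'|-|\tau|\big|\le|\tau'|$ shows that $\Lambda(ae^{i\tau\cdot x})-|\tau|ae^{i\tau\cdot x}$ is bounded uniformly in $\tau$. Expanding $b$ in its Fourier series, we get $\Lambda f=a\,(\Lambda b)(N\cdot)+O(1/N)$ uniformly. For large $|x|$ we also have $|\Lambda f(x)|\le C|x|^{-n-1}/N$. Thus, uniformly on $\R^n$ as $N\to\infty$,
\begin{align*}
\f_{j+1}&=\big(1-\xi+\xi\,\sigma(N\cdot)+o(1)\big)\f_j,\\
R\f_{j+1}&=R\f_j-\nabla f=R\f_j-\big(\xi\,(\nabla b)(N\cdot)+o(1)\big)\f_j.
\end{align*}
Since $\sigma$ has mean $1$, the factor $1-\xi+\xi\,\sigma(N\cdot)$ lies between $\inf\sigma$ and $\sup\sigma$. It equals $1$ outside $O_j$ and is at most $1$ on $O_{j+1}$. This gives (c) for large $N$.

Next, $|R\f_{j+1}|\le(K/2+o(1))\f_{j+1}$ on $O_j$, and $|R\f_{j+1}|\le(K_j+o(1))\f_{j+1}$ outside $O_j$. Also $f=0$ on the open set $O_{j+1}$. This gives (a). Finally, rapidly oscillating periodic functions converge weakly to their means. So (b) holds if we first take $V$ to be almost all of $O_j$, and then take $N$ large.

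Each point lies in at most one of the sets $O_j\setminus O_{j+1}$. Hence (c) implies $\f_i\le C\f_j$ for all $i\ge j$, with $C$ independent of $i$ and $j$. It also implies that $\f_j$ converges to a positive limit $\f$ outside the null set $\bigcap_jO_j$. Since $\f_j\le C\psi$, the convergence is in $L^2$ as well. Therefore $\f\in L^2\cap L^\infty$ and $|R\f|\le K\f$. By (b),
$$\int_{O_0}\f^{-\ga}\ge C^{-\ga}\int_{O_j}\f_j^{-\ga}\to\infty.$$
So $\f\notin A_p$ for $p=1+1/\ga>q_n$.
\end{proof}

\section{The Fefferman-Stein inequality}
We use the definition of a BFS given in \cite{L}; it includes the Fatou property. Let $Y=MX$ be the space with norm $\|f\|_Y=\|Mf\|_X$. We need two results from \cite[Lemma 2.3 and Theorem 4.1]{L}: if $(1+|x|)^{-n}\in X$, then $Y$ is a BFS, and (\ref{FS}) holds if and only if $M$ is bounded on $Y'$.

\begin{proof}[Proof of Theorem \ref{bfs}]
Suppose that $M$ is bounded on $Y'$, and let $f\in Y'$, $f\ne0$. The Rubio de Francia algorithm gives $w\ge|f|$ with $[w]_{A_1}\le C$ and $\|w\|_{Y'}\le2\|f\|_{Y'}$. By Theorem \ref{os},
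$$\int|Th||f|\le C\big(\|h\|_Y+\|(Th)_-\|_Y\big)\|f\|_{Y'}.$$
Since $Y''=Y$, this is (\ref{CF}).

Conversely, assume (\ref{CF}) with a constant $C_0\ge1$. Let $Y_0$ be the closure of $C_c(\R^n)$ in $Y$. For $r\ge1$,
$$M\big((1+|\cdot|)^{-n-1}\chi_{\{|\cdot|>r\}}\big)(x)\le Cr^{-1}(1+|x|)^{-n}.$$
So $Y_0$ contains all continuous functions that are $O(|x|^{-n-1})$. The bounded functionals on $Y_0$ are given by Radon measures $\mu$, and their norm $\|\mu\|_*$ equals that of the variation $|\mu|$. The same is true for vector fields. In particular, these variations are admissible.

Let $\sigma\ge0$ be such a measure. By (\ref{CF}) applied to $-h$, the sublinear functional
$$\Phi(g,h)=\int g\,d\sigma+C_0\|\sigma\|_*\big(\|g_+\|_Y+\|h\|_Y\big)$$
on $Y_0\times Y_0^n$ is non-negative on $\{(Th,h):h\in\Te\}$. As in Section 4, the Hahn-Banach theorem gives a measure $\mu\ge\sigma$ and a vector measure $\nu$ with $\nu=R\mu$ in the sense of (\ref{weak}), and
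$$\|\mu\|_*\le2C_0\|\sigma\|_*,\qquad\|\nu\|_*\le C_0\|\sigma\|_*.$$

Fix $f\in Y'$, $f\neq 0$. Apply this construction to $\sigma_0=|f|\,dx$, and then successively to $\sigma_{j+1}=|\nu_j|$. The sums
$$\mu=\sum_{j\ge0}(2C_0)^{-j}\mu_j,\qquad\nu=\sum_{j\ge0}(2C_0)^{-j}\nu_j$$
satisfy
$$\mu\ge|f|\,dx,\quad\nu=R\mu,\quad|\nu|\le2C_0\mu,\quad\|\mu\|_*\le4C_0\|f\|_{Y'}.$$
Let $\zeta_\delta\ge0$ be an even mollifier, and put $\f=\mu*\zeta_\delta$. Then $\f\in\D$ with $K=2C_0$, and $\f\ge|f|*\zeta_\delta$. Since $M(g*\zeta_\delta)\le CMg$, we also have $\|\f\|_{Y'}\le C\|f\|_{Y'}$. By Fatou's lemma as $\delta\to0$, it remains to show that
\begin{equation}\label{last}
\int(M\f)g\le C\|\f\|_{Y'}\|g\|_Y\qquad(g\ge0),
\end{equation}
with $C$ independent of $\f$.

By the usual reduction to finitely many dyadic lattices and monotone convergence, we may replace $M$ on the left by the dyadic maximal operator $M_{Q_0}$ of a cube $Q_0$. The standard stopping time argument gives a family of cubes $Q$, and disjoint sets $E_Q\subset Q$ with $|E_Q|\ge|Q|/2$, such that $M_{Q_0}\f\le2\sum_Q\f_Q\chi_{E_Q}$. By Theorem \ref{mr}(ii), $\int_Q\f\le C\int_{E_Q}\f$. Hence
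$$\int(M_{Q_0}\f)g\le C\int\f\,\widetilde g,\qquad\widetilde g=\sum_Q\Big(\frac1{|Q|}\int_{E_Q}g\Big)\chi_{E_Q}.$$

Let $J$ be a cube containing $x$, and consider the cubes $Q$ that meet $J$. Those with $\ell_Q\le\ell_J$ contribute at most $\int_{3J}g$ to $\int_J\widetilde g$. For the others $x\in3Q$, so they contribute at most $3^n|J|Mg(x)$. Thus $M\widetilde g\le CMg$ and $\|\widetilde g\|_Y\le C\|g\|_Y$. This proves (\ref{last}), and therefore $M$ is bounded on $Y'$.
\end{proof}

\begin{remark}
Theorem \ref{mr}(i) also has the following consequence for an arbitrary BFS $X$. If $M$ is bounded on $X$, then every non-zero $f\in X$ has a majorant $\f\in\D$ with $\|\f\|_X\le C\|f\|_X$ and with $K$ independent of $f$. The boundedness of $R$ on $X$, which the direct construction in \cite{R} and \cite[Lemma 5.3]{L} requires, is not needed.
\end{remark}

\end{document}
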